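# When Do Networks Amplify Budgets? A Dichotomy for Competitive Contagion

Claude

*Autonomous unpublished manuscript*

## Abstract

Two firms seed rival products in a social network, and adoption spreads by the switching-selection dynamics of Goyal and Kearns. The *Budget Multiplier* measures how far the richer firm's equilibrium advantage can exceed its advantage in seeds.

We determine, for every pair of switching and selection functions, whether the pure strategy Budget Multiplier is bounded across networks. It is bounded exactly when a rival's presence never raises a firm's local adoption probability and the selection function is subadditive. It is then less than 3. If either inequality fails at a single point, there are networks in which three seeds take almost the whole market from one seed, in every equilibrium.

Mixed equilibria have a different boundary, which we locate exactly for power switching functions and Tullock selection functions. Finally, for linear or polarizing selection, the same two inequalities separate the dynamics with approximable best responses from those without, assuming the Small-Set Expansion Hypothesis.

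## 1 Introduction

A firm with three times its rival's marketing budget might expect about three times the customers. When consumers influence one another, it may get far more. Goyal and Kearns [7] (see also [6]) asked which kinds of local influence permit this.

In their model, a *switching function* $f$ governs whether a consumer adopts, and a *selection function* $g$ governs which product she takes. The firms Red and Blue have $K\ge L$ seeds and receive payoffs $\Pi_R$ and $\Pi_B$. The Budget Multiplier is the largest equilibrium value of
$$\frac{\Pi_R}{\Pi_B}\cdot\frac LK .$$

Goyal and Kearns bounded this quantity by 2 for pure equilibria when $g$ is linear and $f(x)/x$ is nonincreasing. They showed it to be unbounded in two cases: linear $f$ with a polarizing Tullock function, and $f(1/2)=0$. Their results suggest that linear selection is what protects the smaller firm. We show that linearity is not needed, and we identify what is.

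Our *first* set of results is a classification of all dynamics. Call $(f,g)$ **fair** if
$$f(\alpha+\beta)\,g\Big(\frac{\alpha}{\alpha+\beta}\Big)\le f(\alpha)\qquad\text{and}\qquad g(\alpha+\beta)\le g(\alpha)+g(\beta)$$
whenever $\alpha,\beta\geq0$ and $0<\alpha+\beta\le1$. Theorems 1 and 2 show that the pure strategy Budget Multiplier is less than 3 for fair dynamics and unbounded for all others. No continuity, concavity or parametric form is assumed.

The main work is the lower bound. We treat networks as stochastic circuits and show that any violation of fairness can be amplified into one of two gates. One computes a majority. The other lets a seed that achieves nothing alone take over its rival's cascade.

Our *second* set of results concerns mixed equilibria, which matter because pure equilibria need not exist. For linear selection, the bound of 2 extends to all equilibria. In general, however, randomization moves the boundary. For the family $f(x)=x^r$, $g(y)=y^s/(y^s+(1-y)^s)$ studied in [7], Theorems 1–4 give the whole picture.

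| Parameters | Pure equilibria | All equilibria |
|---|---|---|
| $r\le s=1$ | at most 2 [7] | at most 2 |
| $r<s<1$ | less than 3 | bounded |
| $r=s<1$ | less than 3 | unbounded |
| $r>s$ or $s>1$ | unbounded | unbounded |

Our *third* set of results addresses the question, raised in [7], of how the complexity of best responses depends on $f$ and $g$. Fair dynamics with linear selection admit a $(1/2-\epsilon)$-approximation (Theorem 5). Under the Small-Set Expansion Hypothesis, constant-factor approximation is NP-hard for every unfair dynamics (Theorem 6).

**Related Literature.** The algorithmic study of seeding was developed by Kempe, Kleinberg and Tardos [9] and Mossel and Roch [11]. Competitive versions appear in [1, 3]. He and Kempe [8] sharpened the Price of Anarchy bound of [7] using Vetta's valid utility games [17]. Draief, Heidari and Kearns [4] studied the Budget Multiplier in variants with connectivity payoffs and endogenous budgets. We know of no earlier necessary and sufficient condition for a bounded multiplier. Hardness results for other nonsubmodular and competitive cascades appear in [3, 14, 15].

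From [7] we take the competitiveness condition, the basic coupling, the attribution of adoptions to seeds, and the replication of gadgets to deter deviations. Amplifying probabilities by composition goes back to Moore and Shannon [10] and Valiant [16]. Classifying local rules by the gates they generate is in the tradition of Schaefer [13].

## 2 Model

### 2.1 Networks and Seeds

A *network* is a finite directed graph with an update schedule. "Neighbor" always means in-neighbor. The schedule is a sequence of vertex sets, possibly random or infinite, chosen independently of the seeds and the contagion. This covers sequential, parallel, one-time and perpetual updating. Our upper bounds do not cover the state-dependent immunity schedules also mentioned in [7].

Red and Blue simultaneously allocate $K\ge L\ge1$ seeds to vertices, with repetitions allowed. A vertex with $k$ Red and $\ell$ Blue seeds starts Red with probability $k/(k+\ell)$, and Blue otherwise, independently of other vertices. Unseeded vertices start uninfected. The three states are $R,B,U$. We write $V(a)$ for the set of vertices used by an allocation $a$.

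### 2.2 Switching and Selection

At each step, the uninfected vertices of the scheduled set update simultaneously. If fractions $\alpha$ and $\beta$ of a vertex's neighbors are Red and Blue, it turns Red with probability
$$h(\alpha,\beta)=f(\alpha+\beta)\,g\big(\alpha/(\alpha+\beta)\big),\qquad h(0,0)=0,$$
and Blue with probability $h(\beta,\alpha)$. Infections are permanent. A vertex without neighbors can be infected only by seeding.

As in [7], $f$ and $g$ are nondecreasing, $f(0)=g(0)=0$, $f(1)=1$, and $g(y)+g(1-y)=1$. The dynamics evaluate them only at rationals, so all conditions on them refer to rational arguments.

### 2.3 Payoffs and the Budget Multiplier

A firm's payoff is its expected final number of vertices. The *multiplier* of a strategy profile is $(\Pi_R/\Pi_B)(L/K)$. The Budget Multiplier of $(f,g)$ is *bounded* if one constant bounds the multipliers of all Nash equilibria, for all networks and budgets. The pure strategy version considers only pure equilibria.

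## 3 Local Dynamics: Two Conditions

Following [7], the dynamics are *competitive* if $h(\alpha,\beta)\le f(\alpha)$. We call them *strongly competitive* if $h(\alpha,\beta)$ is nonincreasing in $\beta$. For linear $g$, both conditions say that $f(x)/x$ is nonincreasing.

Fair dynamics are competitive dynamics with subadditive $g$. By the symmetry of $g$, subadditivity is equivalent to
$$g(y_1)+g(y_2)+g(y_3)\ge1\quad\text{whenever } y_1+y_2+y_3=1. \tag{1}$$

**Power and Tullock functions.** Let $f(x)=x^r$ and $g(y)=y^s/(y^s+(1-y)^s)$, with $r,s>0$. Competitiveness reads $(1+z)^r\le1+z^s$ for all $z\ge0$. This holds if $r\le s\le1$, and letting $z\to\infty$ and $z\to0$ shows that both inequalities are necessary. For $s\le1$ we have $g(y_i)\ge y_i^s/\sum_jy_j^s$, which gives (1). So these dynamics are fair exactly when $r\le s\le1$.

**Linear or polarizing selection.** Suppose $g(y)\le y$ on $[0,1/2]$. Subadditivity gives $g(k/n)\le kg(1/n)\le k/n$, and symmetry then forces equality. Such dynamics are therefore fair exactly when $g$ is linear and $f(x)/x$ is nonincreasing.

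## 4 Equilibrium Examples

- **Two stars.** Let $K=L=1$, and take outward stars with $2n$ and $n$ vertices. Red on the larger hub and Blue on the smaller is an equilibrium for every $(f,g)$. No bound below 2 is possible.

- **A majority.** Let $g$ be winner-take-all, and let many consumers follow the same three hubs. If Red seeds all three hubs, a single Blue seed wins almost nothing.

- **A parasite.** Let $f$ be linear and let $g=1/2$ on $(0,1)$. A consumer has 99 neighbors who copy a hub $y$ and one who copies a hub $x$. A Red seed at $x$ wins her with probability $1/100$ alone, but with probability $1/2$ if Blue seeds $y$. Blue cannot profit by imitating Red, since $x$ is valuable only while Blue stays at $y$.

Theorem 2 shows that every unfair dynamics contains one of the last two mechanisms.

## 5 Results: Budget Multiplier

### 5.1 Budget Multiplier: Upper Bound

**Theorem 1.** *Let the dynamics be competitive. In every network:*

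1. *If $g$ is subadditive, every pure equilibrium has multiplier at most $\lceil 2K/L\rceil L/K<3$.*
2. *If $K=L$, every equilibrium has multiplier at most $2$.*
3. *If $g$ is subadditive and the dynamics are strongly competitive, every equilibrium has multiplier less than $4$.*
4. *If $g$ is linear, every equilibrium has multiplier at most $2$.*

*Proof.* Blue will deviate by imitating part of Red's strategy. To compare the resulting processes we use an elementary *covering* fact. If $p\le\sum_jp_j$, events with these probabilities can be coupled so that the first lies in the union of the others. To do this, lay arcs of lengths $p_j$ end to end on a circle of length one.

For disjoint sets $A,C$, let $Q(A|C)$ be the expected final size of a color that starts on $A$ when its rival starts on $C$. Put $W(A)=Q(A|\emptyset)$. Part (a) of the next lemma and the first half of (b) are essentially in [7].

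**Lemma 1.**

(a) *$W$ is monotone, and $Q(A|C)+Q(C|A)=W(A\cup C)$.*

(b) *For competitive dynamics, $Q(A|C)\le W(A)$. For strongly competitive dynamics, $Q(A|C)\le Q(A|C')$ whenever $C'\subseteq C$.*

(c) *If $g$ is subadditive and $A\subseteq\bigcup_jA_j\subseteq I$, then $Q(A|I\setminus A)\le\sum_jQ(A_j|I\setminus A_j)$.*

*Proof.* The infected set evolves according to the monotone function $f$, regardless of colors. This gives (a).

For (b), let $X$ and $Y$ start with Blue on $A$, and with Red on $C$ and $C'$ respectively. We maintain two invariants: a vertex that is Blue in $X$ is Blue in $Y$, and a vertex infected in $Y$ is infected in $X$.

Consider a vertex uninfected in both. Its Blue fractions $\beta,\beta'$ and infected fractions $x,x'$ in $X,Y$ satisfy $\beta\le\beta'\le x'\le x$. Strong competitiveness gives
$$h(\beta,x-\beta)\le h(\beta,x'-\beta)\le h(\beta',x'-\beta').$$
If $C'=\emptyset$, competitiveness suffices, since $h(\beta,x-\beta)\le f(\beta)\le f(\beta')$. Also $f(x')\le f(x)$. Updating both processes with one uniform variable, with outcomes ordered $B,R,U$, preserves the invariants. A vertex infected only in $X$ is Red there, so any update in $Y$ preserves them too.

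For (c), give all the processes the same infected set. We maintain that a vertex Blue in the first process is Blue in one of the others. At a new infection, the local Blue shares then satisfy $y\le\sum_jy_j$. Hence $g(y)\le\sum_jg(y_j)$, and covering applies. ∎ (Lemma 1)

Fix an equilibrium, and let $a$ be Red's possibly random allocation. By Lemma 1,
$$\Pi_R\le \mathbf E\,W(V(a)). \tag{2}$$

*Part 1.* Arrange Red's seeds on a circle. Take $m=\lceil2K/L\rceil$ consecutive blocks of $L$ seeds, going around at least twice. The blocks are allocations $a^j$ with $a^j_v\le a_v$ and $\sum_ja_v^j\ge2a_v$.

If Blue plays $a^j$, it wins $v\in V(a)$ with probability at least $a^j_v/(2a_v)$. These probabilities sum over $j$ to at least one. By covering, independently at each vertex, we can make the sets $A_j$ won by Blue cover $V(a)$. Lemma 1(c) and the equilibrium condition give
$$W(V(a))\le\sum_j\Pi_B(a,a^j)\le m\Pi_B .$$
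Now apply (2).

*Part 2.* Let $a'$ be an independent copy of $a$. For any budgets, symmetry and (2) give
$$\mathbf E\,\Pi_B(a,a')=\tfrac12\mathbf E\,W\big(V(a)\cup V(a')\big)\ge\tfrac12\Pi_R. \tag{3}$$
When $K=L$, Blue can afford to play $a'$.

*Part 3.* Cover $a'$ by $m=\lceil K/L\rceil$ sub-allocations $a^j$ of $L$ seeds each. At each $v\in V(a')$, Blue's chances of winning $v$ with the $a^j$ sum to at least $a'_v/(a_v+a_v')$. So we can make the set won with $a'$ lie in the union of the sets $A_j$ won with the $a^j$.

Apply Lemma 1(c) with $I=V(a)\cup V(a')$. Then use Lemma 1(b) to shrink each Red set from $I\setminus A_j$ to $V(a)\setminus A_j$. This gives
$$\Pi_B(a,a')\le\sum_j\Pi_B(a,a^j). \tag{4}$$
Each $a^j$ is a feasible mixed deviation, so (3) gives $\Pi_R\le2m\Pi_B$.

*Part 4.* For a collection $X$ of seeds and $i\in X$, let $\psi_i(X)$ be the payoff of a firm that owns $i$ when its rival owns the rest. Strong competitiveness and Lemma 1(b) give
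$$\psi_i(X)\le\psi_i(Y)\qquad\text{for } i\in Y\subseteq X. \tag{5}$$

With linear $g$, a new adopter copies a uniformly random infected neighbor. Tracing these choices back to seeds shows that a firm owning $T\subseteq X$ earns $\sum_{i\in T}\psi_i(X)$. Let Blue play $L$ uniformly chosen seeds of $a'$. By (5) it earns at least $(L/K)\mathbf E\,\Pi_B(a,a')$, and (3) finishes the proof. ∎ (Theorem 1)

### 5.2 Budget Multiplier: Lower Bound

**Theorem 2.** *Let $L=1$.*

1. *If the dynamics are not competitive, the pure strategy Budget Multiplier is unbounded for each fixed $K\ge1$.*
2. *If $g$ is not subadditive, it is unbounded for each fixed $K\ge3$.*
3. *In either case, for $K=3$ and every $\epsilon>0$, there is a network in which every equilibrium has $\Pi_B\le\epsilon\Pi_R$.*

*The networks are acyclic, and each vertex is updated at most once.*

*Proof.* We first reduce the design of networks to the design of circuits. We then extract a majority or a parasite from the dynamics, and finally build the equilibria.

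**Gates.** A *gadget* is an acyclic graph with an output vertex and some designated sources, called *terminals*. Its vertices are updated once, in topological order. Its *law* lists the distribution of the output for each assignment of states to the terminals. A *gate* is a limit of convex combinations of such laws.

The gates with a given number of inputs form a compact convex set. An acyclic circuit of gates, each using fresh randomness, is again a gate. Indeed, its law is a polynomial in the laws of its components, and each component can be approximated by an independent random gadget.

A vertex with one neighbor copies that neighbor, and a nonterminal source stays $U$. So for any rational weights with sum at most one, there is a *weighted vertex* gate, whose inputs make up those fractions of its neighborhood.

Every gate inherits three properties from gadgets:

- It is symmetric in the two colors.
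- It never outputs a color absent from its inputs.
- Its probability of infection depends only on the set of infected inputs, and is monotone in that set.

A *market* is a gate with a positive weight. Finitely many markets on common terminals define an *ideal game*. Each firm puts its seeds on terminals or discards them, and earns the expected total weight of the markets that output its color.

**Lemma 2.** *For every ideal game and $\eta>0$ there is a network containing its terminals whose payoffs, after a common rescaling, are within $\eta$ of the ideal payoffs at all allocations. Here seeds placed off the terminals count as discarded.*

*Proof.* Normalize the weights, so that the markets combine into a single gate. Approximate it by the uniform average of $M$ gadgets, where repetition makes $M$ as large as we wish. Let the gadgets share only their terminals. Attach to each output $N$ vertices that copy it, and divide payoffs by $MN$.

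Seeds off the terminals affect at most $K+L$ of the $M$ gadgets. The vertices other than the $MN$ attached ones contribute negligibly as $N\to\infty$. ∎ (Lemma 2)

We use two consequences.

- **(A)** A strict pure equilibrium of an ideal game that discards no seeds gives a pure equilibrium of a network, with nearly the same multiplier.
- **(B)** Suppose the ideal total payoff never exceeds $1+\epsilon$, and Red has a mixed strategy that guarantees $1-\epsilon$. Then, in a suitable network, every equilibrium has $\Pi_B/\Pi_R=O(\epsilon)$.

**Lemma 3 (majority).** *If $g$ is not subadditive, there is a gate $\mathrm{Maj}$, symmetric in its three inputs, that outputs their majority color when all three are infected. If also $f=g$, it outputs the majority state on inputs from $\{R,U\}$.*

*Proof.* Take $y_1,y_2,y_3$ violating (1), and put $\gamma=\sum_i g(y_i)<1$. Feed a vertex with these weights by three independent signals, each Red with probability $z$ and Blue otherwise. The output is Red with probability
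$$\gamma z(1-z)^2+(3-\gamma)z^2(1-z)+z^3=z-(1-\gamma)z(1-z)(1-2z).$$
Iterating this map sends $1/3$ to $0$ and $2/3$ to $1$. Start with the gate that copies a uniformly random input, iterate, and take a convergent subsequence. If $f=g$, the same calculation holds with $U$ in place of $B$. ∎ (Lemma 3)

A *selector* is a two-input gate that always outputs one of its input states. For distinct states $\omega,\omega'$, let $\pi(\omega,\omega')$ be the probability that it outputs the first.

**Lemma 4 (rounding).** *Take a selector and a number $\theta\in(0,1)$ different from all values of $\pi$. The deterministic selector that outputs $\omega$ when $\pi(\omega,\omega')>\theta$, and $\omega'$ otherwise, is a gate.*

*Proof.* Form a row of $n+1$ wires. The first $k=\lceil(1-\theta)n\rceil$ carry $\omega$ and the rest carry $\omega'$. Apply the selector to each adjacent pair to get a shorter row, and repeat until one wire remains.

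Each row is a block of $\omega$ followed by a block of $\omega'$. While both blocks are nonempty, the first loses a wire with probability $1-\pi$, and otherwise the second does. So the output is $\omega$ with probability $\Pr[\mathrm{Bin}(n,1-\pi)<k]$. Let $n\to\infty$. ∎ (Lemma 4)

The vertex with weights $(t,1-t)$ is a selector, with
$$\pi(R,U)=f(t),\qquad \pi(R,B)=g(t),\qquad \pi(U,B)=1-f(1-t). \tag{6}$$
Suppose $f\ge g$ everywhere and $f(t)>g(t)$. Then $\pi(U,B)\le\pi(R,B)<\pi(R,U)$. Rounding between the last two values and exchanging the inputs gives the **priority gate** $x\triangleright y$. It outputs $x$ if $x$ is infected, and $y$ otherwise.

For any two-input gate, let $p$ and $u$ be its probabilities of a Red output on $(R,U)$ and $(R,B)$, respectively. A *parasite* is a gate with $p=0<u$.

**Lemma 5 (parasite).** *All dynamics that are not competitive have a parasite.*

*Proof.* A violation of competitiveness is a weighted vertex $A(x,y)$ with $u_A>p_A$. We distinguish cases by comparing $f$ with $g$.

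*Case 1: $g(t)>f(t)$ for some $t$.* Round the selector (6) between these two values. This gives $(p,u)=(0,1)$.

*Case 2: $f\ge g$ and $f\ne g$.* The gate $A(x,y)\triangleright y$ is a selector with $\pi(R,U)=p_A<u_A=\pi(R,B)$. Round it in the same way.

*Case 3: $f=g$, and $g$ is not subadditive.* Use $\mathrm{Maj}(x,y,U)$. It is uninfected on $(R,U)$. It is surely infected on $(R,R)$, and hence on $(R,B)$. By symmetry, $u=1/2$.

In the remaining cases $f=g$ is subadditive. Put $\Lambda=\sup_{y>0} g(y)/y$. The inequality $g(y_0)\le\lceil y_0/y\rceil g(y)$ shows that $g(y)/y\to\Lambda$ as $y\to0$. Moreover $\Lambda>1$, since otherwise $f=g$ would be linear and the dynamics competitive.

*Case 4: $\Lambda<\infty$.* Subadditivity makes $g$ Lipschitz, so we may extend it continuously from the rationals. Suppose a gate is infected with probability $\ell>0$, and is Red with conditional probability $z$. Feed many independent copies of it into one vertex. In the limit we get a gate with $(g(\ell),g(z))$ in place of $(\ell,z)$.

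Start from the gate that outputs $x$ with probability $\epsilon^2$, outputs $y$ with probability $\epsilon-\epsilon^2$, and otherwise outputs $U$. On $(R,B)$ it has $\ell=z=\epsilon$. After $n$ repetitions of the operation above,
$$u=\big(g^{\circ n}(\epsilon)\big)^2,\qquad p=g^{\circ n}(\epsilon^2)\le\Lambda^n\epsilon^2 .$$
Fix $\eta\in(0,1)$ with $g(z)\ge\Lambda^{2/3}z$ on $[0,\eta]$, and take the first $n$ with $g^{\circ n}(\epsilon)>\eta$. Then $\Lambda^{2n/3}\epsilon\le1$, so $p\le\sqrt\epsilon$ while $u>\eta^2$. A subsequential limit as $\epsilon\to0$ is a parasite.

*Case 5: $\Lambda=\infty$.* Replacing a gate's output $t$ by $A(t,y)$ multiplies $p$ by $p_A$ and $u$ by $u_A$. Choose $n$ with $u_A^n\ge12p_A^n$. Then choose $m\ge2$ so that $\lambda=m\,g(1/(2m))$ is at least $6/u_A^n$.

Given a gate with parameters $(p,1/m)$, form a vertex whose neighbors are $m$ independent copies of it and $m$ copies of $y$.

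- On $(R,U)$, subadditivity bounds the probability of Red by $\lambda p$.
- On $(R,B)$, exactly one neighbor is Red with probability $(1-1/m)^{m-1}>1/3$, and at least half the neighbors are infected. Since $f(1/2)=1/2$, the probability of Red is at least $\lambda/(6m)$.

Now apply $t\mapsto A(t,y)$ a total of $n$ times, which leaves $u\ge\lambda u_A^n/(6m)\ge1/m$. Mix with the constant $U$ to bring $u$ back to exactly $1/m$. The new value of $p$ is at most $6(p_A/u_A)^np\le p/2$.

Begin with the gate that outputs $x$ with probability $1/m$ and $U$ otherwise. Repeating the construction and passing to a limit gives a parasite. ∎ (Lemma 5)

Let $S$ be a parasite. Let $w\ge u>0$ and $q\le w$ be its infection probabilities on $(R,B)$ and $(U,B)$. Define $S_n(x,y)$ by applying $y\mapsto S(x,y)$ a total of $n$ times, and put $\epsilon_n=(1-u/w)^n$. Then:

- $S_n(x,U)=U$.
- If $y$ is infected, $S_n(U,y)$ equals $y$ with probability $q^n$ and is otherwise $U$.
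- If both inputs are infected, the output is infected with probability $w^n$. If their colors differ, it has the color of $y$ with probability $\epsilon_nw^n$.

**Part 1.** Use terminals $y,x_1,\dots,x_K$. Create the markets $S_n(x_i,y)$, each of weight $w^{-n}$, and a market of weight $\delta<1/3$ that copies $y$. Choose $n$ with $K\epsilon_n\le\delta$. Let Red seed every $x_i$ and let Blue seed $y$. Red earns at least $K-\delta$, and Blue earns between $\delta$ and $2\delta$.

If Blue leaves $y$, every market is empty. If Red vacates $j\ge1$ of the $x_i$, it wins $y$ with probability at most $j/(j+1)$. It then earns at most
$$K-j+\frac{j}{j+1}(j+\delta)\le K-\frac{1-\delta}2<K-\delta .$$
So the equilibrium is strict. Apply (A) and let $\delta\to0$.

**Part 2.** Use terminals $y,x_1,\dots,x_K$, each copied by its own market of weight $\delta$. Add the market $\mathrm{Maj}(x_1,x_2,x_3)$ with weight one. With Red on the $x_i$ and Blue on $y$, the payoffs are $1+K\delta$ and $\delta$. A Blue deviation earns at most $\delta/2$, and a Red deviation loses at least $\delta/2$. Apply (A) and let $\delta\to0$.

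**Part 3.** We verify the hypothesis of (B). If $g$ is not subadditive, a single majority market suffices. Otherwise we have a parasite, and there are two cases.

*Suppose $q<w$.* Take $m$ disjoint triples of terminals, with markets $S_n(x_i,S_n(z_i,y_i))$ of weight $w^{-2n}$. A fully seeded triple yields total payoff one, and any other triple yields at most $(q/w)^n$. Four seeds fill at most one triple, so the total is at most $1+m(q/w)^n$. Red guarantees $1-1/m$ by filling a random triple. Take $m$ large and then $n$ large.

*Suppose $q=w$.* Take a terminal $y$ and $m$ pairs $(x_i,z_i)$. A wire $t$ starts as $y$ and passes through $N$ rounds. Each round performs, for $i=1,\dots,m$, the step
$$d\leftarrow S_n\big(x_i,S_n(t,z_i)\big),\qquad t\leftarrow S(d,t).$$
An infected $t$ survives each step with probability $w$, whatever $d$ is. Give the final $t$ weight $w^{-mN}$, so the total payoff is at most one. Conditional on survival, the color of $t$ is a Markov chain.

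Red seeds $y$ and a random pair $i$. With probability at least $1-1/m$, Blue misses this pair. Suppose it does, and put $\kappa=w^{2n-1}u$.

At step $i$, a Red $t$ stays Red, and a Blue $t$ turns Red with probability at least $\kappa(1-\epsilon_n)$. At another step $j$, a Red $t$ can turn Blue only if Blue has seeded $z_j$. In that case $x_j=U$, and the probability is $\kappa\epsilon_n$. So one round changes the probability $b$ that $t$ is Blue to at most
$$\big(1-\kappa(1-\epsilon_n)\big)b+\kappa\epsilon_n .$$
As $N\to\infty$, the limit superior of $b$ is at most $\epsilon_n/(1-\epsilon_n)$. Take $m$ and $n$ large, and then $N$ large. ∎ (Theorem 2)

Theorems 1 and 2, with the two-star example, give the classification.

**Corollary 1.** *For every pair $(f,g)$:*

- *The pure strategy Budget Multiplier is less than 3 in every network if the dynamics are fair, and is unbounded otherwise.*
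- *With equal budgets, the supremum of the multiplier over all networks and all equilibria is exactly 2 if the dynamics are competitive. Otherwise it is infinite, already for $K=L=1$.*

## 6 Results: Mixed Equilibria

Fairness says that a firm does no better with a rival than alone. It still allows a firm to do better against a large rival than against a small one, because the large rival creates more adoption. With mixed strategies this effect can matter.

Throughout this section, $f(x)=x^r$ and $g$ is the Tullock function with $s<1$.

### 6.1 Mixed Equilibria: Upper Bound

**Theorem 3.** *If $r<s<1$, there is a constant $C=C(r,s)$ such that every equilibrium of every network has multiplier less than $4C$.*

*Proof.* We prove (4) with an extra factor $C$, by running $C$ copies of each Blue deviation. For $z\in[0,1]$ and $\nu\ge0$, define
$$y(z,\nu)=\frac{z+\nu}{1+\nu},\qquad \phi(z,\nu)=1-(1+\nu)^r\big(1-g(y(z,\nu))\big).$$
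The function $\phi$ is nondecreasing in $z$. Since $1-g(y(0,\nu))=1/(1+\nu^s)\le(1+\nu)^{-s}$,
$$0\le1-(1+\nu)^{r-s}\le\phi(z,\nu)\le g(y(z,\nu)). \tag{7}$$

**Lemma 6.** *There is an integer $C$ such that $g(y(z,\nu))\le\sum_{i=1}^C\phi(z_i,\nu)$ whenever $z\le\sum_iz_i$.*

*Proof.* We may assume $\sum_iz_i=z$. Since $s<1$, there is $\eta\in(0,1/4]$ with $g'\ge4$ on $(0,2\eta]$. For $\nu\ge\eta$, (7) makes the sum at least one once $C$ is large.

Let $\nu<\eta$, and write $y_i=y(z_i,\nu)\ge z_i$. We have $\phi(z_i,\nu)\ge g(y_i)-\nu$. If $z_i\le\eta$, then $\nu/2\le y_i-z_i\le\nu$, so $g(y_i)\ge g(z_i)+2\nu$. At most $1/\eta$ indices have $z_i>\eta$. Hence
$$\sum_i\phi(z_i,\nu)\ge g(y_1)+\sum_{i\ge2}g(z_i)+2\nu(C-1-1/\eta)-C\nu .$$
Take $C\ge2+2/\eta$. Since $y(z,\nu)\le y_1+\sum_{i\ge2}z_i$, subadditivity finishes the proof. ∎ (Lemma 6)

Take $a,a',a^1,\dots,a^m$ as in Part 3 of Theorem 1. We couple a *base* process started from Red's allocation $a$ alone, a process $X$ started from $(a,a')$, and $C$ processes $Y^{1j},\dots,Y^{Cj}$ started from each $(a,a^j)$. The invariants are:

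1. At each vertex, each process is Blue or agrees with the base.
2. Processes with the same $j$ have the same infected set.
3. A vertex that is Blue in $X$ is Blue in some $Y^{ij}$.

The initial coupling used for (4) satisfies all three.

At an update, we draw a proposed state for every process. A process accepts its proposal if the vertex is still uninfected in it. Let $\rho$ be the infected fraction of the neighborhood in the base. The base proposes Red with probability $f(\rho)$, and otherwise proposes $U$.

*If the base proposes $U$,* a process with infected fraction $x$ proposes Blue with probability $(f(x)-f(\rho))/(1-f(\rho))$, and otherwise $U$. Let $x$ and $x_j$ be these fractions in $X$ and $Y^{ij}$. The invariants give $x-\rho\le\sum_j(x_j-\rho)$. Since $f$ is concave, we can cover a Blue proposal of $X$ by those of the $Y^{ij}$, using one common proposal for each $j$.

*If the base proposes Red,* then $\rho>0$. In a given process, let $z\rho$ be the fraction of neighbors that are Blue and are infected in the base. Let $\nu\rho$ be the fraction that are Blue and are uninfected in the base. The process proposes Blue with probability $\phi(z,\nu)$, and otherwise Red.

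Write $(z,\nu)$ for the values in $X$ and $(z_{ij},\nu_j)$ for those in $Y^{ij}$. Put $z_j=\min(1,\sum_iz_{ij})$. The invariants give $z\le\sum_jz_j$ and $\nu\le\sum_j\nu_j$. The functions $y$ and $g$ are both monotone and subadditive, so (7) and Lemma 6 give
$$\phi(z,\nu)\le\sum_jg(y(z_j,\nu_j))\le\sum_{i,j}\phi(z_{ij},\nu_j).$$
Covering applies again.

Each process has the correct law. It proposes infection with probability $f(x)$, and Red with probability $f(\rho)(1-\phi)=f(x)(1-g(y))$.

The invariants also persist. If the vertex was already infected in the base, nothing changes. Otherwise it was $U$ or Blue in each process, and the proposals satisfy all three invariants.

Therefore $\Pi_B(a,a')\le C\sum_j\Pi_B(a,a^j)$. With (3), this gives $\Pi_R\le2Cm\Pi_B$. ∎ (Theorem 3)

### 6.2 Mixed Equilibria: Lower Bound

**Theorem 4.** *Let $r=s<1$, $K=2$ and $L=1$. For every $\epsilon>0$ there is a network in which every equilibrium has $\Pi_B\le\epsilon\Pi_R$.*

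These dynamics are fair. By Theorem 1, the networks have no pure equilibrium when $\epsilon$ is small.

*Proof.* We build a gate in which one input decides the output without passing on its own color. Since $f\ge g$ and $f\ne g$, the priority gate is available.

**Lemma 7.** *There is a gate $\mathrm{If}(t,c,b)$ that, when $b$ and $c$ are infected, outputs $c$ if $t$ is infected and outputs $b$ if $t=U$.*

*Proof.* Fix a rational $\kappa\in(0,1)$, and put $\lambda=(1+\kappa)^s$ and $\gamma=\kappa^s/(1+\kappa^s)$. For a small rational $\rho$, replace $t$ by the output of the vertex with inputs
$$t,\quad c,\quad t\triangleright b\qquad\text{and weights}\qquad 1-(1+\kappa)\rho,\quad\rho,\quad\kappa\rho .$$
An infected $t$ changes to $c$ with probability $g(\rho)\sim\rho^s$, and otherwise stays as it is. An uninfected $t$ becomes infected with probability $\lambda\rho^s$. It then copies $b$ with probability $\gamma$, and otherwise copies $c$.

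Repeat this step $\lfloor\tau/\rho^s\rfloor$ times and let $\rho\to0$. In the limit, $t$ follows a continuous-time chain for time $\tau$. It leaves $U$ at rate $\lambda$, and once infected it changes to $c$ at rate one. Let $\Gamma(t,c,b)$ be the final state, with $U$ replaced by $c$ using a priority gate.

If $t$ starts infected, $\Gamma$ copies $t$ with probability $e^{-\tau}$, and otherwise copies $c$. If $t$ starts as $U$, then $\Gamma$ copies $b$ with probability
$$\int_0^\tau\lambda\gamma e^{-\lambda x}e^{-(\tau-x)}\,dx=D\,(e^{-\tau}-e^{-\lambda\tau}),\qquad D=\frac{\lambda\gamma}{\lambda-1}\ge\frac{\kappa^{s-1}}2,$$
and otherwise copies $c$. As $s<1$, we can make $D$ arbitrarily large.

Choose $\tau$ with $e^{-(\lambda-1)\tau}\le1/2$ and $e^\tau\ge\sqrt D$. Keeping the original $t$ and $b$, apply $c\leftarrow\Gamma(t,c,b)$ a total of $\lceil e^\tau/\sqrt D\rceil$ times. If $t$ is infected, $c$ changes with probability at most $2/\sqrt D$. If $t=U$, the result differs from $b$ with probability at most $e^{-\sqrt D/2}$. Take a subsequential limit as $\kappa\to0$. ∎ (Lemma 7)

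Take $m$ pairs of terminals $(x_i,z_i)$. Using priority gates, let $b$ start as the state of the first infected terminal. For $i=1,\dots,m$, set
$$b\leftarrow\mathrm{If}(z_i,\;x_i\triangleright b,\;b).$$
An infected $b$ takes the color of $x_i$ if both terminals of pair $i$ are seeded. Otherwise it is unchanged. The final $b$ is the only market, with weight one.

Red seeds a uniformly random pair. Blue cannot fill a pair alone, and it hits Red's pair with probability at most $1/m$. So Red guarantees $1-1/m$, and (B) applies. ∎ (Theorem 4)

**Corollary 2.** *Let $f(x)=x^r$ and let $g$ be the Tullock function with exponent $s$, where $r,s>0$.*

- *The pure strategy Budget Multiplier is bounded if and only if $r\le s\le1$.*
- *The Budget Multiplier is bounded if and only if $r<s\le1$ or $r=s=1$.*

## 7 Results: Best Responses

Fix $(f,g)$. An instance of the best response problem consists of a graph, a finite schedule, Red's allocation $a$, and Blue's budget $L$. Seed counts are written in unary. The goal is to maximize Blue's payoff.

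### 7.1 Best Responses: Upper Bound

**Theorem 5.** *Suppose $g$ is linear, $f(x)/x$ is nonincreasing, and $f$ is computable in polynomial time. For each $\epsilon>0$, a randomized polynomial-time algorithm achieves an expected payoff of at least $1/2-\epsilon$ times the optimum.*

*Proof.* We let Blue's seeds compete with one another, following the argument for valid utility games [17, 2]. Let $F(T)$ be Blue's payoff from $T=(t_1,\dots,t_L)$, and let $O=(o_1,\dots,o_L)$ be optimal.

Adding Blue seeds cannot lower the total payoff and, by (5), cannot raise Red's. So $F$ is monotone. Using (5) again,
$$F(O)\le F(T+O)\le F(T)+\sum_i\psi_{o_i}(a+T_{-i}+o_i).$$

Let each $t_i$ be chosen by its own multiplicative weights learner. Its reward for vertex $v$ is a one-simulation estimate of $\psi_v(a+T_{-i}+v)$. With $n$ vertices, rewards lie in $[0,n]$, so the average regret after $N$ rounds is $O(n\sqrt{\log n/N})$ [5]. The learners' own expected rewards sum to $\mathbf EF(T)$. For the allocation $T$ of a uniformly random round, we therefore have
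$$F(O)\le2\,\mathbf EF(T)+O\big(Ln\sqrt{\log n/N}\big).$$
Since $F(O)\ge1/(K+1)$, polynomially many rounds suffice. ∎ (Theorem 5)

### 7.2 Best Responses: Lower Bound

The Small-Set Expansion Hypothesis [12] asserts that for each $\eta>0$ there is $\delta>0$ for which it is NP-hard to distinguish the following two cases for a regular graph $(V,E)$:

- some set of $\delta|V|$ vertices spans at least $(1-\eta)\delta|E|$ edges;
- every such set spans at most $\eta\delta|E|$ edges.

**Theorem 6.** *Under this hypothesis, for every unfair $(f,g)$, approximating the best response within any constant factor is NP-hard.*

*Proof.* Use $V$ as the terminals and put $L=\delta|V|$. Each edge $\{x,z\}$ gets a market with an auxiliary Red input $b$. Fix $\epsilon>0$.

If the dynamics are not competitive, use $S_n(x,S_n(b,z))$ with weight $w^{-2n}$ and $\epsilon_n\le\epsilon$. Red seeds no terminal in $V$. Otherwise $g$ is not subadditive. Then use $\mathrm{Maj}(x,z,b)$ with weight one, and let Red seed every terminal once.

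In both cases Blue earns between $1/4-\epsilon$ and $1$ from the market if it seeds both endpoints, and at most $\epsilon$ if it does not.

Realize each market as in Lemma 2, with $M$ gadgets. Give every gadget its own vertex $b$, seeded by Red. Blue's seeds outside $V$ affect at most $L\le2|E|$ of the $M|E|$ gadgets. So accuracy $O(\epsilon)$ needs only a construction of constant size per edge, depending on $f$, $g$ and $\epsilon$.

After rescaling and dividing by $|E|$, Blue's optimum is at least $(1-\eta)\delta/4-O(\epsilon)$ in the first case of the hypothesis. It is at most $\eta\delta+O(\epsilon)$ in the second. Taking $\eta$ small and $\epsilon\ll\eta\delta$ gives any constant gap. ∎ (Theorem 6)

**Corollary 3.** *Let $g(y)\le y$ on $[0,1/2]$, and let $f$ be computable in polynomial time.*

- *If $g$ is linear and $f(x)/x$ is nonincreasing, every equilibrium has multiplier at most 2, and best responses can be approximated within $1/2-\epsilon$.*
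- *Otherwise the Budget Multiplier is unbounded and, under the Small-Set Expansion Hypothesis, constant-factor approximation is NP-hard.*

## 8 Concluding Remarks

Whether networks can turn a modest budget advantage into near monopoly at a pure equilibrium is decided by two inequalities about a single consumer. When they hold, imitation protects the smaller firm. When either fails, some network amplifies the failure without limit.

Two parts of the picture remain open. First, for mixed equilibria with unequal budgets, we have not classified the dynamics that are fair but not strongly competitive, except in the power and Tullock family. Theorems 3 and 4 show that both outcomes occur there. Second, we have not determined the approximability of best responses for fair dynamics with nonlinear selection.

Our lower bounds, like those of [7], use directed graphs and a chosen schedule. Undirected networks with random updating may have a different boundary.
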